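# Fluctuations stabilize square patterns in Rayleigh-Bénard convection with rotation about a vertical axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that weak isotropic noise can make a square lattice stable in a laterally infinite convection layer in the Küppers-Lortz-unstable regime. The only growing mode of the noise-free lattice is a slow exchange of amplitude between its two sets of rolls. Rotation causes the noise-driven rolls of other orientations to oppose this exchange. For stress-free, perfectly conducting plates, infinite Prandtl number and rotation rate $\Omega=172$, we obtain a necessary and sufficient stability condition within the self-consistent theory of weak fluctuations. It covers disturbances of every orientation and modulation wavevector. A background with about one tenth of the intensity of the lattice is enough. Without rotation a weak background is destabilizing.

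---

Spatio-temporal chaos is most accessible to theory when it sets in with vanishing amplitude [1]. The standard example is Rayleigh-Bénard convection rotated about a vertical axis. Küppers and Lortz (KL) [2] showed that above a critical rotation rate any set of rolls is overtaken by another, turned in the direction of rotation. The same holds for rigid plates and finite Prandtl numbers [3], and at moderate rotation the resulting domain chaos is well documented [4].

At faster rotation Bajaj, Liu, Naberhuis, and Ahlers [5] found squares instead, for $\Omega\gtrsim70$ and $\epsilon\equiv\Delta T/\Delta T_c-1\lesssim0.1$. Here $\Omega$ is the angular velocity in units of the inverse vertical viscous time. Simulations in cylinders reproduced the squares [6] and showed that the wall mode influences the bulk pattern [7]. Weakly nonlinear theory has not accounted for them. Squares and rolls were compared on a fixed lattice in Ref. [8], and they become degenerate as $\Omega\to\infty$ [9]. In the work closest to ours, Scheel, Mutyaba, and Kimmel [10] computed the amplitude equations for the experimental range. They found squares to be unstable, but obtained three-mode oscillations that resemble squares because one amplitude is small. Noise is known to set the period of KL cycles [11], and an imposed anisotropy can stabilize rolls [12].

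We find that a steady square lattice can be stable with no sidewall and no preferred direction. Let $F$ be the strength of an isotropic additive noise, normalized below, and let $F\to0$ with $\epsilon/F^{2/3}$ fixed. For stress-free plates, infinite Prandtl number and $\Omega=172$, there is a branch of square lattices that is

$$\text{linearly stable for } 16.2\le \epsilon/F^{2/3}\le17.7,\qquad \text{unstable for } \epsilon/F^{2/3}\ge20.3. \tag{1}$$

The value 16.2 is the limit of our estimates and does not mark an instability. The reduced equations follow from a formal asymptotic expansion, and their stability problem is then treated without truncation. To our knowledge this is the first stable square lattice obtained for the unbounded, isotropic layer with conducting plates in the KL regime. We do not solve the finite cell of Ref. [5].

We use the model of Ref. [2]. Lengths are scaled so that $0<z<\pi$, and time by the corresponding thermal diffusion time. With $R$ the Rayleigh number divided by $\pi^4$ and $\tau=2\Omega/\pi^2$,

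$$\nabla^2{\bf v}-\nabla p+RT\hat{\bf z}=\tau\,\hat{\bf z}\times{\bf v},\qquad \nabla\cdot{\bf v}=0,\qquad \partial_tT+{\bf v}\cdot\nabla T=\nabla^2T+v_z .$$

A temperature mode $T=e^{i{\bf K}\cdot{\bf r}}\sin mz$, with $\kappa^2=K^2+m^2$, drives the flow

$$v_z=MT,\qquad M=\frac{RK^2\kappa^2}{\kappa^6+m^2\tau^2},\qquad {\bf v}_\perp=\frac{i}{K^2}\Big({\bf K}-\frac{\tau}{\kappa^2}\hat{\bf z}\times{\bf K}\Big)\partial_zv_z .$$

Its growth rate is $M-\kappa^2$. Onset occurs for $m=1$ at the wavenumber $k_c$ given by $\tau^2=\kappa_c^4(2k_c^2-1)$, where $\kappa_c^2=k_c^2+1$, and $R_c=3\kappa_c^4$. Near onset the growth rate is $\kappa_c^2[\epsilon-\xi^2(K-k_c)^2]$ with $\xi=2/\kappa_c$.

Consider two critical waves of amplitudes $A_i$ and $A_j$, whose directions differ by $\phi=\theta_i-\theta_j$. Put $c=\cos\phi$ and $\beta=\tau/\kappa_c^2$. The waves force an $m=2$ mode with $K^2=2k_c^2(1+c)$ and amplitude

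$$B=-\kappa_c^2(1-c)A_iA_j/(\kappa^2-M).$$

Advection of this mode by wave $j$ adds $\frac12\kappa_c^2(1-c+\beta\sin\phi)BA_j^*$ to $\partial_tA_i$. Advection of wave $j$ by this mode adds $M\tau k_c^2\sin\phi\,BA_j^*/(\kappa^2K^2)$. The sum is $-\frac12\kappa_c^4f(\phi)|A_j|^2A_i$, where

$$f(\phi)=(1-c)\,\frac{(1-c)P+\beta\sin\phi\,(P+2R_ck_c^2)}{\kappa^2(P-R_cK^2)},\qquad \kappa^2=K^2+4,\quad P=\kappa^6+4\tau^2 .$$

The difference wavevector contributes $f(\phi+\pi)$. The mean temperature contributes $f(\pi)=1$, which is also the whole self-coupling. Measuring time in units of $\kappa_c^{-2}$ and $|A|^2$ in units of $2\kappa_c^{-2}$ gives

$$\partial_tA_i=\Big[\epsilon-|A_i|^2-\sum_{j\ne i}g(\theta_i-\theta_j)|A_j|^2\Big]A_i,\qquad g(\phi)=1+f(\phi)+f(\phi+\pi). \tag{2}$$

This is the coupling of Ref. [2]. It reproduces the KL threshold, $g=1$ at $\phi=58^\circ$ for $4\Omega^2=2285$.

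We now take $k_c^2=8$. This corresponds to $\Omega=172.0$, close to the value 170 used for water in Ref. [5]. Table I gives $g$. Rolls are strongly KL unstable, since $g(50^\circ)=0.31$. For squares, with roll sets at $\theta=0$ and $\pi/2$, we need

$$G(\theta)=g(\theta)+g(\theta-\tfrac\pi2),\qquad D(\theta)=g(\theta)-g(\theta-\tfrac\pi2),$$

$$b=g(\tfrac\pi2)-1=0.1433,\qquad \gamma_0(\theta)=G(\theta)-2-b .$$

**Table I.** Coupling functions at $\Omega=172$. A shift by $90^\circ$ leaves $G$ and $\gamma_0$ unchanged and reverses the sign of $D$. The minimum of $\gamma_0$ is 0.460, near $25^\circ$.

| $\theta$ | $g(\theta)$ | $g(-\theta)$ | $\gamma_0$ | $D$ |
|---|---|---|---|---|
| 0° | 2 | 2 | 1 | 0.8567 |
| 10° | 1.3709 | 2.5085 | 0.6852 | −0.0867 |
| 20° | 0.8314 | 2.7593 | 0.4866 | −0.9671 |
| 30° | 0.4865 | 2.7775 | 0.4787 | −1.6490 |
| 40° | 0.3272 | 2.6485 | 0.6111 | −2.1000 |
| 50° | 0.3147 | 2.4272 | 0.8199 | −2.3338 |
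| 60° | 0.4193 | 2.1355 | 1.0535 | −2.3582 |
| 70° | 0.6126 | 1.7985 | 1.2286 | −2.1467 |
| 80° | 0.8610 | 1.4576 | 1.2262 | −1.6475 |

Let each roll set have intensity $|A|^2=n$. Oblique rolls then decay at the rate $n\gamma_0(\theta)$, which is positive at every angle. Thus *squares do not suffer from the KL instability*: a disturbance that would overtake one set is suppressed by the other. Similar mutual protection is known in cyclic population models [13]. The one instability of the squares is the exchange of intensity between the two sets, with the small growth rate $2nb$.

Next we add a random heat source. After projection onto $\sin z$ and in the units of Eq. (2), its correlation is $2F_0\delta({\bf r}-{\bf r}')\delta(t-t')$. We define $F=k_cF_0/4\pi\xi$. The noise populates a ring of wavevectors of relative width $\delta\sim\epsilon^{1/2}/\xi k_c$. We denote by $N(\theta)d\theta$, $0<\theta<\pi$, the mean of $\sum|A|^2$ over these background waves in the sector $d\theta$. For $\epsilon\sim F^{2/3}$ the background and the lattice have intensities of the same order.

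In this regime the self-consistent closure of Brazovskii and of Swift and Hohenberg [14] is the leading term of an expansion in $\delta$. The argument does not require a potential, and runs as follows.

Four vectors on a circle sum to zero only in opposite pairs. Each wave therefore feels the others only through their intensities, weighted by $g$. Its envelope averages these intensities over a length $1/\delta k_c$ along its wavevector. Waves of other directions decorrelate along that line within a few wavelengths. The fluctuating part of the average thus has relative variance $O(\delta\ln\delta^{-1})$, where the logarithm comes from nearly parallel waves. Waves within an angle $\delta^{1/2}$ of a lattice direction are modulations of the lattice, and their sector has vanishing weight in the angular integrals.

With envelope lengths in units of $\xi$, the leading-order equations are

$$\partial_tA_j=\Big[\epsilon+\partial_j^2-|A_j|^2-(1+b)|A_{3-j}|^2-\int_0^\pi g(\theta_j-\theta)N(\theta)\,d\theta\Big]A_j , \tag{3}$$

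$$\partial_tC=\big[\partial_\ell^2+\partial_{\ell'}^2-\gamma(\ell)-\gamma(\ell')\big]C+4F\delta(\ell-\ell'), \tag{4}$$

$$\gamma(\theta)=\sum_{j=1,2}g(\theta-\theta_j)|A_j|^2+\int_0^\pi g(\theta-\theta')N(\theta')\,d\theta'-\epsilon . \tag{5}$$

Here $\partial_j$ is the derivative along the direction $\theta_j$. The function $C(\ell,\ell')$ is the covariance of the background envelope of direction $\theta$ at two points on a line of that direction, and $N=C(\ell,\ell)$. In a uniform steady state the Fourier transform of $C$ is $C(p)=2F/(\gamma+p^2)$, so that $N=F/\sqrt\gamma$.

We look for squares with $|A_1|^2=|A_2|^2=n$ and with $N$ of period $\pi/2$. Rescaling to $n=1$ leaves the single parameter $\eta=F/n^{3/2}$. Equations (3) to (5) become

$$\gamma(\theta)=\gamma_0(\theta)+\eta\int_0^{\pi/2}\frac{G(\theta-\theta')-G(-\theta')}{\sqrt{\gamma(\theta')}}\,d\theta' , \tag{6}$$

$$\frac{\epsilon}{F^{2/3}}=\eta^{-2/3}\Big[2+b+\eta\int_0^{\pi/2}\frac{G(-\theta)}{\sqrt{\gamma(\theta)}}\,d\theta\Big]. \tag{7}$$

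*From here on $\eta\le0.06$.* The angular integrals quoted below are nine-point trapezoidal sums over Table I. The integrands are analytic and periodic, so this rule converges geometrically and suffices for the digits shown.

The numerator in Eq. (6) has zero mean in $\theta'$. Its rms value is at most twice the standard deviation of $G$, and hence at most 0.56. The standard deviation of $\gamma_0^{-1/2}$ is less than 0.202. On the set $|\gamma-\gamma_0|\le0.012$ we have $\gamma\ge0.447$ and $|d\gamma^{-1/2}/d\gamma|\le1.68$. There the last term of Eq. (6) is bounded by

$$\tfrac\pi2\,(0.56)(0.06)(0.202+1.68\times0.012)<0.012,$$

and its Lipschitz constant is below 0.09. The contraction principle gives a unique solution in this set, continuous in $\eta$. For this solution $\gamma^{-3/2}$ differs from $\gamma_0^{-3/2}$ by less than 4.1%.

We now perturb the lattice in proportion to $\exp(2\lambda t+i{\bf Q}\cdot{\bf r})$ and suppose that ${\rm Re}\,\lambda\ge0$. A new coherent wave at any angle decays, because $\gamma>0$. The phases of $A_j$ decouple and obey $\partial_t\varphi_j=\partial_j^2\varphi_j$, so they do not grow. It remains to treat the intensities.

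Let $V(\theta)$ be the perturbation of $\gamma$, and let $Q_\theta$ be the component of ${\bf Q}$ along $\theta$. Equation (4) gives $\delta N=-\chi V$, with

$$\chi(\lambda,Q_\theta)=2\int\frac{dp}{2\pi}\,\frac{C(p)}{2\lambda+2\gamma+p^2+(p+Q_\theta)^2}.$$

We write $\chi=\chi_0\rho$, where $\chi_0=\chi(0,0)=\eta/2\gamma^{3/2}$. Direct integration yields

$$\rho(0,Q_\theta)=\frac{4\gamma}{4\gamma+Q_\theta^2},\qquad \partial_\lambda\rho(0,0)=-\frac{3}{4\gamma}.$$

Two properties of $\rho$ will be used. First, it is a positive combination of terms $a/(\lambda+a)$ with $a>0$ and total weight at most one. It therefore lies in the disk $|\rho-\frac12|\le\frac12$, which means that

$${\rm Re}\,\rho\ge|\rho|^2,\qquad|\rho|\le1 . \tag{8}$$

Second, $\chi$ is the Laplace transform of

$$2e^{-2\gamma t}\int \frac{dp}{2\pi}\,C(p)\,e^{-tp^2}e^{-t(p+Q_\theta)^2}.$$

This function is positive. It decreases with $|Q_\theta|$, being a convolution of two even functions that decrease away from the origin. Hence the change of $\rho$ between two values of $Q_\theta$ is largest in modulus at $\lambda=0$. Also $|1-\rho(\lambda,0)|\le3|\lambda|/4\gamma$.

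Let the subscripts $+$ and $-$ denote the parts of a function that keep and change their sign under $\theta\to\theta+\pi/2$. Put $q=Q^2/4$. Since $Q_\theta^2+Q_{\theta+\pi/2}^2=4q$, we obtain

$$|1-\rho_+|\le\frac{3|\lambda|+2q}{4\gamma}\le1.68|\lambda|+1.12q,\qquad |\rho_-|\le\frac q{2\gamma}\le1.12q . \tag{9}$$

Define

$$\langle x,y\rangle=\frac12\int_0^\pi\chi_0\,x^*y\,d\theta,\qquad ({\cal K}y)(\theta)=\int_0^\pi g(\theta-\theta')\chi_0(\theta')y(\theta')\,d\theta' .$$

The $+$ and $-$ parts are orthogonal, and ${\cal K}$ preserves them. A tilde denotes the reflection $\theta\to-\theta$, and we set $D_s=(D+\tilde D)/2$ and $G_s=(G+\tilde G)/2$. Write $|A_{1,2}|^2=1+s\pm u$ and $\delta N=-\chi_0w$. The linearized equations are

$$(\lambda+q-b)u+\Delta s=\langle\tilde D,w_-\rangle, \tag{10}$$

$$(\lambda+q+2+b)s+\Delta u=\langle\tilde G,w_+\rangle, \tag{11}$$

$$w=\rho V,\qquad V=Du+Gs-{\cal K}w, \tag{12}$$

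where $\Delta=(Q_0^2-Q_{\pi/2}^2)/4$ satisfies $|\Delta|\le q$.

Table II lists the norms we need. In addition, the even part of $g$ stays within 0.43 of the constant 1.572, and that constant contributes a nonnegative term to $\langle y,{\cal K}y\rangle$. Therefore

$${\rm Re}\,\langle y,{\cal K}y\rangle\ge-0.86\,\|1\|^2\|y\|^2\ge-0.07\,\|y\|^2,\qquad \|(1+{\cal K})^{-1}\|\le1/0.93 . \tag{13}$$

**Table II.** Norms computed with $\gamma=\gamma_0$ and rounded upward, and the bounds that follow for the true $\gamma$ when $\eta\le0.06$. The operators ${\cal K}_-$ and ${\cal K}_+$ act on $(0,\pi/2)$ with kernels $D$ and $G$. Their entries are Hilbert-Schmidt norms.

| Quantity | Value for $\gamma_0$ | Bound |
|---|---|---|
| $\Vert1\Vert^2$ | $1.28\eta$ | $0.080$ |
| $\Vert D\Vert^2$ | $3.39\eta$ | $0.461^2$ |
| $\Vert\tilde D\Vert^2$ | $4.93\eta$ | $0.555^2$ |
| $\Vert D_s\Vert^2$ | $0.36\eta$ | $0.150^2$ |
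| $\Vert G\Vert^2$ | $10.39\eta$ | $0.806^2$ |
| $\Vert\tilde G\Vert^2$ | $12.24\eta$ | $0.875^2$ |
| $\Vert G_s\Vert^2$ | $11.22\eta$ | $0.701$ |
| $\Vert{\cal K}_-\Vert$ | $2.11\eta$ | $0.132$ |
| $\Vert{\cal K}_+\Vert$ | $3.84\eta$ | $0.240$ |

The stability of the lattice is governed by

$$S=-\langle\tilde D,(1+{\cal K})^{-1}D\rangle . \tag{14}$$

We claim that *the lattice is unstable if $S<b$, and that Eqs. (10) to (12) have no nonzero solution with ${\rm Re}\,\lambda\ge0$, for any ${\bf Q}$, if $S>b$.*

The mechanism is visible in the lowest-order term $S\simeq-\langle\tilde D,D\rangle$. Suppose that set 1 gains on set 2. Background waves some tens of degrees ahead of set 1 become less damped, because $D<0$ there, and their intensity rises. These waves suppress set 1 more than set 2, because $\tilde D>0$. The imbalance is thereby reduced. Without rotation $\tilde D=D$ and ${\cal K}$ is symmetric, so that $S<0$ for any weak background.

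To prove the first half of the claim, take ${\bf Q}=0$, $s=0$ and $\lambda$ real. The dispersion relation is

$$\lambda-b-\langle\tilde D,(1+\rho{\cal K}_-)^{-1}\rho D\rangle=0 .$$

The left side is continuous, equals $S-b$ at $\lambda=0$, and tends to infinity with $\lambda$. It has a positive root when $S<b$.

For the second half we first restrict the possible modes. By Eq. (8), $\|w\|^2\le{\rm Re}\,\langle w,V\rangle$. Multiply Eqs. (10) and (11) by $u^*$ and $s^*$, take real parts, add this inequality, and use Eq. (13). The chiral parts of $D$ and $G$ cancel, leaving

$$q(|u|-|s|)^2+(2+b)|s|^2+0.93\|w\|^2\le b|u|^2+2\|D_s\|\,|u|\,\|w_-\|+2\|G_s\|\,|s|\,\|w_+\| .$$

If $u=0$, this forces $s=w=0$, since $\|G_s\|^2<0.93(2+b)$. We may therefore set $u=1$. Completing the square in $\|w_+\|$ gives

$$q(1-|s|)^2+1.38|s|^2+0.93\|w_-\|^2-0.30\|w_-\|\le0.144 .$$

It follows that $\|w_-\|\le0.59$. The first two terms sum to at least $1.38q/(1.38+q)$ and to at most 0.1682, so that $q\le0.192$. Only long waves remain.

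Equation (12) splits into

$$w_\pm=\rho_+V_\pm+\rho_-V_\mp,\qquad V_-=D-{\cal K}w_-,\qquad V_+=Gs-{\cal K}w_+ .$$

Table II and Eq. (9) give

$$\|V_-\|\le0.539,\qquad \|w_+\|\le\|V_+\|+0.604q,\qquad \|V_+\|\le0.806|s|+0.240\|w_+\| .$$

Hence $\|w_+\|\le1.07|s|+0.80q$ and $\|V_+\|\le1.07|s|+0.20q$. Inserting the first of these in Eq. (11) yields $(1.20+q)|s|\le1.70q$. With $q\le0.192$ we conclude that

$$|s|\le0.235,\qquad\|V_+\|\le0.290 .$$

Finally, $(1+{\cal K})w_-=D+(\rho_+-1)V_-+\rho_-V_+$. Equation (10) thus becomes

$$\lambda+q+S-b=-\Delta s+\big\langle\tilde D,(1+{\cal K})^{-1}[(\rho_+-1)V_-+\rho_-V_+]\big\rangle .$$

The modulus of the right side is at most

$$0.235q+\frac{0.555}{0.93}\big[0.539(1.68|\lambda|+1.12q)+0.290\times1.12q\big]\le0.55|\lambda|+0.80q .$$

Since $0.55^2+0.80^2<1$, this does not exceed $(|\lambda|^2+q^2)^{1/2}$. If $S>b$ and ${\rm Re}\,\lambda\ge0$, the modulus of the left side is strictly larger than $(|\lambda|^2+q^2)^{1/2}$. This contradiction proves the claim.

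To evaluate $S$ we use the identity

$$S=-\langle\tilde D,D\rangle+\langle\tilde D,{\cal K}D\rangle-\langle\tilde D,{\cal K}^2(1+{\cal K})^{-1}D\rangle .$$

For $\gamma=\gamma_0$ the first two terms are $3.44\eta$ and $-5.23\eta^2$. By Table II, the 4.1% uncertainty in the weight changes them by at most $0.18\eta$ and $0.73\eta^2$. The third term is at most $22.2\eta^3$ in modulus. Thus

$$|S-3.44\eta+5.23\eta^2|\le0.18\eta+2.1\eta^2 .$$

It follows that $S<0.140<b$ for $\eta\le0.04$, and that $S>0.144>b$ for $0.05\le\eta\le0.06$.

The integral in Eq. (7) equals 5.41 to within 1.4%. The values $\eta=0.06$, 0.05 and 0.04 therefore correspond to $\epsilon/F^{2/3}=16.10$, 17.78 and 20.17, each to within 0.04. This establishes Eq. (1). The ratio of background to lattice intensity is $\frac12\int_0^\pi N\,d\theta\simeq1.8\eta$. At the stability boundary it lies between 7% and 9%.

Table III shows how the effect depends on rotation. It uses only the lowest-order term $S\simeq I\eta$, so its last row is an estimate. The background is destabilizing at $\Omega=0$. Near the KL threshold it would have to be as intense as the lattice, and the estimate is then unreliable. A faint background suffices only for $\Omega$ of order 70 and above, where the exchange has weakened and the feedback has grown.

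**Table III.** Dependence on rotation rate. The last row is the estimated ratio of background to lattice intensity needed for stability.

| $\Omega$ | 0 | 26 | 65 | 172 | 237 |
|---|---|---|---|---|---|
| $k_c^2$ | 1/2 | 2 | 4 | 8 | 10 |
| $b$ | 0.42 | 0.30 | 0.22 | 0.14 | 0.12 |
| $\min\gamma_0$ | 1.00 | 0.92 | 0.76 | 0.46 | 0.34 |
| $I$ | −0.13 | 0.42 | 1.4 | 3.4 | 4.8 |
| Background needed | none works | about 1 | 0.25 | 0.07 | 0.05 |

The order of states in $\epsilon$ also resembles that of Ref. [5]. Equations (3) to (5) have a disordered isotropic solution, with $A_j=0$, at every $\epsilon$. A lattice cannot exist until $\epsilon$ is of order $F^{2/3}$, because $\gamma$ is at most a fixed multiple of $\epsilon$ and the background $F/\sqrt\gamma$ must be supported. At larger $\epsilon$ the lattice is stable. At still larger $\epsilon$ the background is too weak to prevent the exchange, which leads toward KL-unstable rolls. At $\Omega=170$ the experiment found disordered cells at $\epsilon=0.052$, a persistent lattice at 0.091, and KL-like flow at 0.12.

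This comparison is only qualitative. Our numbers are for stress-free plates and infinite Prandtl number. Equations (3) to (5) and (10) to (12) carry over to rigid plates, but with a different $g$. The transverse phase stiffness of the lattice and its positional order over very long distances lie beyond the order considered. We also have no prediction for the slow rotation of the lattice reported in Ref. [5].

Most importantly, thermal noise is many orders of magnitude too weak to act at $\epsilon\simeq0.1$ in ordinary samples [15]. If the mechanism operated in Ref. [5], the background had another source. The wall mode is a candidate, since it precedes bulk convection over the same range $\Omega\gtrsim70$, but we have not derived such a connection.

The mechanism can be tested in two ways. The structure function of a stable lattice should contain a diffuse ring with angular profile close to $\gamma_0^{-1/2}$. For the parameters of Table I, the ring should peak about $25^\circ$ ahead of each lattice direction and carry at least about 7% of the power in the lattice peaks. Furthermore, fluids near their critical point reach the regime $\epsilon\sim F^{2/3}$ through thermal noise alone [16]. Rapid rotation of such a sample, or a simulation with periodic boundaries and added noise, would test the stability of the lattice with no sidewall mechanism involved.

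---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] G. Küppers and D. Lortz, J. Fluid Mech. **35**, 609 (1969).

[3] G. Küppers, Phys. Lett. **32A**, 7 (1970); R. M. Clever and F. H. Busse, J. Fluid Mech. **94**, 609 (1979).

[4] F. H. Busse and K. E. Heikes, Science **208**, 173 (1980); Y.-C. Hu, R. E. Ecke, and G. Ahlers, Phys. Rev. Lett. **74**, 5040 (1995).

[5] K. M. S. Bajaj, J. Liu, B. Naberhuis, and G. Ahlers, Phys. Rev. Lett. **81**, 806 (1998); arXiv:patt-sol/9802002.

[6] J. J. Sánchez-Álvarez, E. Serre, E. Crespo del Arco, and F. H. Busse, Phys. Rev. E **72**, 036307 (2005).

[7] F. Marques and J. M. Lopez, Phys. Fluids **20**, 024109 (2008).

[8] H. F. Goldstein, E. Knobloch, and M. Silber, Phys. Fluids A **2**, 625 (1990).

[9] K. Julien and E. Knobloch, Phys. Fluids **11**, 1469 (1999).

[10] J. D. Scheel, P. L. Mutyaba, and T. Kimmel, J. Fluid Mech. **659**, 24 (2010).

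[11] R. Toral, M. San Miguel, and R. Gallego, Physica A **280**, 315 (2000); arXiv:nlin/0001049.

[12] A. Roxin and H. Riecke, Phys. Rev. E **65**, 046219 (2002); arXiv:nlin/0110041.

[13] G. Szabó and G. A. Sznaider, Phys. Rev. E **69**, 031911 (2004).

[14] S. A. Brazovskii, Sov. Phys. JETP **41**, 85 (1975); J. Swift and P. C. Hohenberg, Phys. Rev. A **15**, 319 (1977); P. C. Hohenberg and J. B. Swift, Phys. Rev. E **52**, 1828 (1995).

[15] P. C. Hohenberg and J. B. Swift, Phys. Rev. A **46**, 4773 (1992).

[16] J. Oh and G. Ahlers, Phys. Rev. Lett. **91**, 094501 (2003).
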